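\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\de}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of Well-Posedness and Propagation of Chaos for Spatially
Structured Neuronal Networks with Delay and Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two main theorems of Mehri, Scheutzow, Stannat and Zangeneh on neuronal
networks with monotone coefficients, path dependent delay, jumps and disorder are
reproved under the original hypotheses. An elementary inequality shows that global
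monotonicity bounds the drift in $L^1$. As a result, one explicit sequence of
processes converges geometrically in mean square to the solution of the
McKean-Vlasov equation, and no existence theorem for stochastic equations is
needed. Propagation of chaos follows from one Gronwall estimate, without a
preliminary study of spatial regularity.
\end{abstract}

\section{Introduction and main results}

The aim of this note is to give a short and self-contained proof of the
well-posedness and propagation of chaos theorems of Mehri, Scheutzow, Stannat and
Zangeneh \cite[Theorems 1.5 and 1.8]{MSSZ}. We begin by writing their model in a
compact form.

A bounded region $\Gamma$ of a Euclidean space is divided into measurable
subpopulations $\Gamma_1,\dots,\Gamma_P$. The neurons sit at the points of a set
$\cA_N\subset\Gamma$ of cardinality $N$. Of these, $n_{N,\alpha}$ lie in
$\Gamma_\alpha$ and have weight $1/S_{N,\alpha}$, where $S_{N,\alpha}\ne0$. Neuron
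$r$ carries Brownian motions $W^r$ in $\R^m$ and $B^{r,\alpha}$ in $\R^{\bar m}$,
and compensated Poisson measures $\tilde N^r$, $\tilde N^{r,\alpha}$,
$1\le\alpha\le P$, of intensity $\de t\otimes\nu$, where $(U,\mathcal U,\nu)$ is
$\sigma$-finite. If $r\in\Gamma_\zeta$, its initial path $z^r$ is a copy of a
c\`adl\`ag process $\hat z^\zeta$ on $[-\tau,0]$ with
$\E\sup_s|\hat z^\zeta_s|^2<\infty$. These objects are the \emph{data} of neuron
$r$, and all of them are independent. The filtration satisfies the usual
conditions.

Let $H=\R^d\times\R^{d\times m}\times L^2(\nu;\R^d)$ with its Hilbert norm, and
define $\bar H$ likewise with $\bar m$. For $u=(u_1,u_2,u_3)\in H$ and $x\in\R^d$
put
\[
u\,\de Z^r_t:=u_1\de t+u_2\de W^r_t+\int_Uu_3(\xi)\tilde N^r(\de t,\de\xi),
\qquad Q(x,u):=2\langle x,u_1\rangle+|u_2|^2+|u_3|^2 .
\]
Define $Z^{r,\alpha}$ in the same way from $(B^{r,\alpha},\tilde N^{r,\alpha})$,
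and set $v\,\de\bar Z^r:=\sum_\alpha v^\alpha\de Z^{r,\alpha}$ for $v\in\bar H^P$.
The c\`agl\`ad segment $(X_{(t+s)^-})_{s\in[-\tau,0]}$ of a path is denoted by
$X_{[t]}$. The network is
\begin{equation}\label{net}
\de X^{r,N}_t=a(t,r,X^{r,N}_{t^-})\,\de Z^r_t
+\sum_{\alpha=1}^P\frac1{S_{N,\alpha}}\sum_{q\in\cA_N\cap\Gamma_\alpha}
\Theta\big(t,r,q,X^{r,N}_{t^-},X^{q,N}_{[t]}\big)\,\de Z^{r,\alpha}_t ,
\end{equation}
with $X^{r,N}=z^r$ on $[-\tau,0]$, for $r\in\cA_N$. The local dynamics $a=(f,g,h)$
take values in $H$ and the synaptic terms $\Theta=(\theta,\beta,\eta)$ in
$\bar H$. They also depend on a disorder parameter $\omega'$ from a probability
space with expectation $\mathcal E$; we omit $\omega'$ from the notation. The six
coefficients are jointly measurable in all variables, and continuous in the state
$x\in\R^d$.

The known existence proofs for such equations have two layers. The first solves an
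ordinary equation with monotone coefficients. In Krylov's method \cite{Kry}, Euler
approximations are stopped on leaving a ball, their remainders and exit
probabilities are estimated, and two successive limits are taken. Versions with
jumps are in \cite[Appendix A]{MSSZ} and \cite{MS,BLW}. The second layer treats the
mean field. In \cite{MSSZ} it is another localized Euler scheme. The later papers
\cite{NBKRR,BLW}, which have no spatial structure, use a contraction on flows of
laws instead. This is shorter, but the first layer remains: it is quoted from
Gy\"ongy and Krylov \cite{GK} in \cite{NBKRR} and proved in \cite{BLW}.

Here both layers are replaced by a single iteration. The reason is
Lemma~\ref{drift}, which bounds $\E\int|f|\,\de t$ along approximate solutions,
however fast $f$ grows. If the coefficients are frozen until the path has moved by
$\delta$, the error in It\^o's formula therefore has mean $O(\delta)$ on the whole
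time interval. Approximations can then be compared without stopping, in the same
norm that controls the mean field. For propagation of chaos, we compare each
neuron with the limit processes at all nearby positions at once. This makes the
regularity estimate \cite[Lemma 1.7]{MSSZ} unnecessary.

Several ideas are borrowed. Testing monotonicity against the points of a ball is
classical for monotone operators \cite{Roc}, and C\'epa \cite{Cep} used it to
bound the variation of a monotone drift. Lemma~\ref{drift} adapts it to a drift
and a noise that are only jointly monotone; we have not found this version in the
literature. Discretization at hitting times goes back to Bichteler \cite{Bic} and
Karandikar \cite{Kar}, and the comparison of two frozen schemes follows \cite{Kry}.
Section~\ref{secchaos} is a variant of the synchronous coupling \cite{Szn} as it
is used in \cite{MSSZ}, where the device of driving all positions by one noise
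also appears. Lemma~\ref{drift} needs global monotonicity, so the auxiliary result
\cite[Theorem A.2]{MSSZ} on locally monotone equations is neither used nor
reproved.

The assumptions are those of \cite{MSSZ}. Given a probability measure $\lambda$ on
$[-\tau,0]$, write
\[
|y|_\lambda^2:=\int_{[-\tau,0]}\big(|y_s|^2+\one_{\{s<0\}}|y_{s^+}|^2\big)
\lambda(\de s),\qquad
\kappa:=\sup_N\sum_{\alpha=1}^P\frac{n_{N,\alpha}^2}{S_{N,\alpha}^2}.
\]

\begin{hyp}\label{hyp1}
For some $\lambda$ and some nonnegative measurable functions
$K,L,\bar K,\bar L,\tilde K(R)$ of $(t,\omega')$, locally integrable in $t$, the
following hold for all values of the arguments.
\begin{enumerate}[label=\rm(H\arabic*),leftmargin=3.2em]
\item $Q\big(x-\tilde x,a(t,r,x)-a(t,r,\tilde x)\big)\le L_t|x-\tilde x|^2$.
\item $Q\big(x,a(t,r,x)\big)\le K_t(1+|x|^2)$.
\item $(|f|+|g|^2+|h|^2)(t,r,x)\le\tilde K_t(R)$ if $|x|\le R$.
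\item $|\Theta(t,r,r',x,y)-\Theta(t,r,r',\tilde x,\tilde y)|^2
\le\bar L_t(|x-\tilde x|^2+|y-\tilde y|_\lambda^2)$.
\item $|\Theta(t,r,r',x,y)|^2\le\bar K_t(1+|x|^2+|y|_\lambda^2)$.
\item $\mathcal E\Lambda_T<\infty$ for all $T$, where
$\Lambda_T:=\exp\int_0^T\big(2L_s+(P+6\kappa)\bar L_s+K_s+3P\bar K_s\big)\de s$.
\end{enumerate}
\end{hyp}

By (H1) and the continuity of $f$, the map $x\mapsto a(t,r,x)$ is continuous in
the norm of $H$. Routine measurability questions are settled in
Appendix~\ref{app}.

\begin{prop}\label{propnet}
If {\rm(H1)--(H5)} hold, then for every $\omega'$ the network \eqref{net} has
exactly one strong solution. It can be chosen measurable in $\omega'$.
\end{prop}

This is proved together with Theorem~\ref{wp}.

\subsection{Well-posedness of the McKean-Vlasov equation}

Let $\cR$ be a Borel measure on $\Gamma$, normalized as in \cite{MSSZ} by
$\cR(\Gamma_\alpha)=1$. For a measurable family $X=(X^r)_{r\in\Gamma}$ of
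processes and a deterministic $x$, define $\Theta_X(t,r,x)\in\bar H^P$ by
\[
\Theta^\alpha_X(t,r,x):=\int_{\Gamma_\alpha}
\E\,\Theta\big(t,r,r',x,X^{r'}_{[t]}\big)\,\cR(\de r').
\]
With one copy $(Z,\bar Z)$ of the noise, independent of the $\hat z^\zeta$, the
McKean-Vlasov equation is
\begin{equation}\label{mv}
\de X^r_t=a(t,r,X^r_{t^-})\,\de Z_t+\Theta_X(t,r,X^r_{t^-})\,\de\bar Z_t,
\qquad X^r=\hat z^\zeta\text{ on }[-\tau,0],\quad r\in\Gamma_\zeta .
\end{equation}

For a family of c\`adl\`ag adapted processes put
$\|X\|_t^2:=\sup_r\sup_\sigma\E|X^r_\sigma|^2$, where $\sigma$ runs over the
constants in $[-\tau,0]$ and the stopping times with values in $[0,t]$. Fatou's
lemma, and Chebyshev's inequality at an exit time, give for $t>0$
\begin{equation}\label{norm}
\E|X^r_{t^-}|^2\le\|X\|_t^2,\qquad
\E|X^r_{[t]}|_\lambda^2\le2\|X\|_t^2,\qquad
\PP\Big\{\sup_{[0,t]}|X^r|>R\Big\}\le\frac{\|X\|_t^2}{R^2}.
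\end{equation}
Set $M_0:=1+\sup_{\zeta,s}\E|\hat z^\zeta_s|^2$. It\^o's formula enters only
through the following standard estimate.

\begin{lem}\label{ito}
Let $\de Y=u\,\de Z+v\,\de\bar Z$ up to a stopping time $\sigma\le T$. Suppose that
\[
Q(Y_{s^-},u_s)+P|Y_{s^-}|^2+|v_s|^2+\phi_s\le\ell_s|Y_{s^-}|^2+\psi_s
\quad\text{on }]0,\sigma],
\]
where $\phi,\psi\ge0$ are predictable and $\ell\ge0$ is deterministic and
integrable. Then
\[
\E|Y_\sigma|^2+\E\int_0^\sigma\phi_s\,\de s
\le e^{\int_0^T\ell}\Big(\E|Y_0|^2+\E\int_0^\sigma\psi_s\,\de s\Big).
\]
\end{lem}

\begin{proof}
Since the noises are independent, $|Y|^2$ has drift
$Q(Y_{s^-},u_s)+\sum_\alpha Q(Y_{s^-},v^\alpha_s)$. Moreover
$Q(y,v^\alpha)\le|y|^2+|v^\alpha|^2$. With $e_t=\exp(-\int_0^t\ell)$, the process
$e_t|Y_t|^2+\int_0^te_s\phi_s\de s$ is thus bounded on $[0,\sigma]$ by
$|Y_0|^2+\int_0^t\psi_s\de s$ plus a local martingale starting at zero. Take
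expectations along a localizing sequence and use Fatou's lemma.
\end{proof}

The next inequality is the key. It says that (H2) survives, with another constant,
when $|f|$ is added on the left.

\begin{lem}\label{drift}
Assume {\rm(H1)--(H3)} and let $c_t:=10\big(K_t+L_t+2\tilde K_t(2)\big)$. If
$|x-\hat x|\le1$, then
\[
Q\big(x,a(t,r,\hat x)\big)+|f(t,r,\hat x)|\le c_t(1+|x|^2).
\]
\end{lem}

\begin{proof}
Drop $t$ and $r$, and write $b=(g,h)$, $\tilde K=\tilde K(2)$, $w=2+|\hat x|$.
Choose $y$ with $|y|=2$ and $\langle y,f(\hat x)\rangle=-2|f(\hat x)|$. Expanding
(H1) for the pair $\hat x,y$ gives
\[
Q(\hat x,a(\hat x))+4|f(\hat x)|
\le L|\hat x-y|^2+2\langle\hat x-y,f(y)\rangle+2\langle b(\hat x),b(y)\rangle .
\]
The first two terms on the right are at most $Lw^2+2\tilde Kw$. By (H2) we have
$|b(\hat x)|^2\le Kw^2+2w|f(\hat x)|$, so the third is at most
\[
\frac{|b(\hat x)|^2}{2w}+2w|b(y)|^2\le|f(\hat x)|+\tfrac12Kw+2\tilde Kw .
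\]
As $w\ge2$, we obtain $Q(\hat x,a(\hat x))+3|f(\hat x)|\le(K+L+2\tilde K)w^2$.
Finally, $Q(x,a(\hat x))\le Q(\hat x,a(\hat x))+2|f(\hat x)|$ and
$w^2\le(3+|x|)^2\le10(1+|x|^2)$.
\end{proof}

\begin{thm}\label{wp}
Assume {\rm(H1)--(H5)} and let $T>0$. There is a family $X$, jointly measurable in
$(t,\omega,r,\omega')$, that is a strong solution of \eqref{mv} on $[-\tau,T]$ for
every $r$ and $\omega'$. It satisfies
\begin{equation}\label{mom}
1+\|X\|_t^2\le M_t:=M_0\exp\int_0^t(K_s+P+3P\bar K_s)\,\de s .
\end{equation}
For each $\omega'$ it is the only solution in
$L^\infty([-\tau,T],\de t;L^2(\Omega\times\Gamma,\PP\otimes\cR;\R^d))$.
\end{thm}

Section~\ref{secwp} contains the proof.

\subsection{Propagation of Chaos}

Let $X$ solve \eqref{mv}. For a neuron $r\in\Gamma_\zeta$ and any position
$\rho\in\Gamma_\zeta$, consider the limit dynamics at $\rho$ driven by the data of
$r$:
\begin{equation}\label{copy}
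\de Y^{r,\rho}_t=a(t,\rho,Y^{r,\rho}_{t^-})\,\de Z^r_t
+\Theta_X(t,\rho,Y^{r,\rho}_{t^-})\,\de\bar Z^r_t,
\qquad Y^{r,\rho}=z^r\text{ on }[-\tau,0].
\end{equation}
Section~\ref{secwp} shows that this equation is well posed too. The mean-field
process attached to neuron $r$ in \cite{MSSZ} is $\bar X^r:=Y^{r,r}$.

\begin{hyp}\label{hyp2}
Hypothesis~\ref{hyp1} holds and $S_{N,\alpha}\to\infty$ for each $\alpha$. For
every $\varepsilon>0$, each $\Gamma_\alpha$ can be split into finitely many
measurable cells $G$ such that
\[
d_{N,\alpha}:=\sum_{G\subset\Gamma_\alpha}
\Big|\frac{\#(\cA_N\cap G)}{S_{N,\alpha}}-\cR(G)\Big|\longrightarrow0
\qquad(N\to\infty),
\]
and such that, whenever $r,\tilde r$ share a cell and $r',\tilde r'$ share a cell,
\begin{align}
Q\big(x-\tilde x,a(t,r,x)-a(t,\tilde r,\tilde x)\big)
&\le L_t\big[|x-\tilde x|^2+\varepsilon(1+|x|^2)\big],\tag{H1$'$}\\
|\Theta(t,r,r',x,y)-\Theta(t,\tilde r,\tilde r',\tilde x,\tilde y)|^2
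&\le\bar L_t\big[|x-\tilde x|^2+|y-\tilde y|_\lambda^2
+\varepsilon(1+|x|^2+|y|_\lambda^2)\big].\tag{H4$'$}
\end{align}
\end{hyp}

In particular $n_{N,\alpha}/S_{N,\alpha}\to1$. Hence $1\le\kappa<\infty$, and for
fixed $\varepsilon$,
\[
e_{N,\varepsilon}:=\sum_{\alpha=1}^P
\Big(\frac{n_{N,\alpha}}{S_{N,\alpha}^2}+d_{N,\alpha}^2\Big)\longrightarrow0 .
\]

\begin{thm}\label{chaos}
Assume Hypothesis~\ref{hyp2}. For all $T,\varepsilon>0$, all $N$ and all $\omega'$,
\begin{equation}\label{rate}
\sup_{t\in[-\tau,T],\,r\in\cA_N}\E|X^{r,N}_t-\bar X^r_t|^2
\le M_0e^{2PT}\Lambda_T\,(6\kappa\varepsilon+48e_{N,\varepsilon}).
\end{equation}
Consequently,
\[
\lim_{N\to\infty}\mathcal E\sup_{t\in[-\tau,T],\,r\in\cA_N}
\E|X^{r,N}_t-\bar X^r_t|^2=0 .
\]
\end{thm}

Section~\ref{secchaos} contains the proof.

\section{Proof of Theorem \ref{wp}}\label{secwp}

\begin{proof}
Fix $T$ and $\omega'$. Each of the systems \eqref{net}, \eqref{mv} and
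\eqref{copy} has the form
\begin{equation}\label{gen}
\de X^r_t=a(t,r,X^r_{t^-})\,\de Z_t+F^r_t(X)\,\de\bar Z_t,
\qquad X^r=z\text{ on }[-\tau,0],
\end{equation}
where $r$ runs over a set of positions and the data $(z,Z,\bar Z)$ may depend on
$r$. By (H4), (H5), Jensen's inequality and \eqref{norm}, there is a constant
multiple $k$ of $\bar K+\bar L$ such that, for families of finite norm,
\begin{equation}\label{F}
\E|F^r_t(X)|^2\le k_t(1+\|X\|_t^2),\qquad
\E|F^r_t(X)-F^r_t(Y)|^2\le k_t\|X-Y\|_t^2 .
\end{equation}
We treat the three systems together, with the understanding that \eqref{mv} is
solved before \eqref{copy}.

\paragraph*{Existence:}
Fix $r$ for the moment and omit it. Let $0\le\delta\le1$. Call a c\`adl\`ag adapted
process $X$ with initial path $z$ a \emph{$\delta$-solution with input $v$} if, for
some predictable $\hat X$,
\begin{equation}\label{delta}
\de X_t=a(t,\hat X_t)\,\de Z_t+v_t\,\de\bar Z_t,
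\qquad|\hat X_t-X_{t^-}|\le\delta .
\end{equation}
We establish four statements. In them $\sigma\le T$ is a stopping time, and
$C\ge M_0$ is a constant that does not depend on $r$, $\delta$, $\sigma$ or the
inputs.
\begin{enumerate}[label=(\roman*)]
\item If \eqref{delta} holds up to time $\sigma$, then
\[
\E|X_\sigma|^2+\E\int_0^\sigma|f(s,\hat X_s)|\,\de s
\le C\Big(1+\E\int_0^\sigma|v_s|^2\de s\Big).
\]
\item If $X,Y$ are $\delta$-solutions with inputs
$v,w\in L^2(\de t\otimes\PP)$, then
\[
\E|X_\sigma-Y_\sigma|^2\le C\,\E\int_0^\sigma|v_s-w_s|^2\de s
+C\delta\Big(1+\E\int_0^T(|v_s|^2+|w_s|^2)\,\de s\Big).
\]
\item If $\delta>0$, every predictable input $v\in L^2(\de t\otimes\PP)$ has a
$\delta$-solution.
\item Let $X^{0,r}_t:=z_{t\wedge0}$, and let $X^{n,r}$ be the $2^{-n}$-solution
with input $F^r(X^{n-1})$ constructed in (iii). Then $X^n$ converges to a solution
$X$ of \eqref{gen} with $\|X\|_T<\infty$.
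\end{enumerate}

\paragraph*{Proof of (i):}
By Lemma~\ref{drift}, we may apply Lemma~\ref{ito} with
$\phi_s=|f(s,\hat X_s)|$, $\ell=c+P$ and $\psi=c+|v|^2$.

\paragraph*{Proof of (ii):}
The vectors $X_{s^-}-Y_{s^-}$ and $\hat X_s-\hat Y_s$ differ by at most $2\delta$.
So (H1) gives
\[
Q\big(X_{s^-}-Y_{s^-},a(s,\hat X_s)-a(s,\hat Y_s)\big)
\le2L_s|X_{s^-}-Y_{s^-}|^2
+4\delta\big(2L_s+|f(s,\hat X_s)|+|f(s,\hat Y_s)|\big).
\]
Apply Lemma~\ref{ito} to $X-Y$ with $\phi=0$ and $\ell=2L+P$, and bound the
integrals of $|f|$ by (i).

\paragraph*{Proof of (iii):}
Let $T_0=0$. Given $X$ up to $T_j$, continue it by \eqref{delta} with
$\hat X_t:=X_{T_j}$ up to and including
\[
T_{j+1}:=T\wedge\inf\{t>T_j:|X_t-X_{T_j}|>\delta\}.
\]
The integrals are explicit and exist by (H3). Thus \eqref{delta} holds up to each
$T_j$, and it remains to see that $T_j=T$ eventually.

By (i) and \eqref{norm}, $\PP\{\sup_{[0,T_j]}|X|>R\}=O(R^{-2})$ uniformly in $j$.
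Hence the process $\hat X=\sum_jX_{T_j}\one_{]T_j,T_{j+1}]}$ has a.s.\ bounded
paths. By (H3), the integrals in \eqref{delta} then define a c\`adl\`ag extension
of $X$ to $[0,T]$, so the sequence $X_{T_j}$ converges. But
$|X_{T_{j+1}}-X_{T_j}|\ge\delta$ whenever $T_{j+1}<T$. Almost surely this can
happen only finitely often.

\paragraph*{Proof of (iv):}
By (i) and \eqref{F},
\[
1+\|X^n\|_t^2\le2C+C\int_0^tk_s(1+\|X^{n-1}\|_s^2)\,\de s .
\]
By induction, all $X^n$ are defined and $1+\|X^n\|_t^2\le2C\exp(C\int_0^tk)$. Put
$\Delta_n(t):=\|X^{n+1}-X^n\|_t^2$. For $n\ge1$, both $X^{n,r}$ and $X^{n+1,r}$ are
$2^{-n}$-solutions. So (ii) and \eqref{F} yield a constant $C'\ge\Delta_0(T)$ with
\[
\Delta_n(t)\le C'2^{-n}+C\int_0^tk_s\Delta_{n-1}(s)\,\de s .
\]
A second induction gives $\Delta_n(t)\le C'2^{-n}\exp(2C\int_0^tk)$.

By \eqref{norm} with $R=2^{-n/4}$ and the Borel-Cantelli lemma, for each $r$ the
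processes $X^{n,r}$ converge a.s.\ uniformly to a c\`adl\`ag adapted process
$X^r$. Fatou's lemma gives $\|X^n-X\|_T\to0$. Hence $\|X\|_T<\infty$, and
$F^r(X^n)\to F^r(X)$ in $L^2(\de t\otimes\PP)$ by \eqref{F}. Also
$\hat X^{n,r}_s\to X^r_{s^-}$ a.s.\ uniformly in $s$. With $b=(g,h)$, continuity,
(H3) and dominated convergence give
\[
\int_0^T\Big(|f(s,r,\hat X^{n,r}_s)-f(s,r,X^r_{s^-})|
+|b(s,r,\hat X^{n,r}_s)-b(s,r,X^r_{s^-})|^2\Big)\de s\to0\quad\text{a.s.}
\]
All integrals in \eqref{delta} therefore converge in probability to those in
\eqref{gen}, which proves (iv). The construction is jointly measurable in
$(t,\omega,r,\omega')$ by Appendix~\ref{app}.

For \eqref{mv} we have $\E|F^r_t(X)|^2\le3P\bar K_t(1+\|X\|_t^2)$. So (H2) and
Lemma~\ref{ito} with $\ell=\phi=0$ give
\[
1+\|X\|_t^2\le M_0+\int_0^t(K_s+P+3P\bar K_s)(1+\|X\|_s^2)\,\de s ,
\]
and \eqref{mom} follows from Gronwall's lemma.

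\paragraph*{Uniqueness:}
Two solutions of finite norm satisfy
$\|X-Y\|_t^2\le C\int_0^tk_s\|X-Y\|_s^2\,\de s$, by (ii) with $\delta=0$ and
\eqref{F}. Hence they coincide. We check that every solution $X$ has finite norm.
For \eqref{mv}, $X$ is taken from the class in the theorem. If it solves the
equation only for $\cR$-almost every $r$, we discard the remaining positions.

Let $\sigma^r:=T\wedge\inf\{t\ge0:|X^r_t|>R\}$; for \eqref{net}, replace each
$\sigma^r$ by $\min_q\sigma^q$. Let $X^{(R)}$ be the family of stopped processes.
There is a constant $C''$, independent of $r$ and $R$, such that
\[
\E\big[\one_{\{t\le\sigma^r\}}|F^r_t(X)|^2\big]
\le C''\bar K_t\big(1+R^2\wedge\|X^{(R)}\|_t^2\big),\qquad 0<t\le T .
\]
For \eqref{net} this follows from (H5): on $\{t\le\sigma^r\}$, all paths before
time $t$ agree with the stopped ones and are bounded by $R+\max_q\sup|z^q|$. For
\eqref{mv} and \eqref{copy}, (H5) even gives
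$|F^r_t(X)|^2\le C''\bar K_t(1+|X^r_{t^-}|^2)$. Here we use that, by Fatou's lemma,
a bound in $L^2(\PP\otimes\cR)$ at almost all times extends to all one-sided
limits. Now (i) shows that $\|X^{(R)}\|_T$ is finite, and Gronwall's lemma bounds
it uniformly in $R$. Letting $R\to\infty$ gives $\|X\|_T<\infty$.

This proves Theorem~\ref{wp}, Proposition~\ref{propnet} and the well-posedness of
\eqref{copy}.
\end{proof}

\section{Proof of Theorem \ref{chaos}}\label{secchaos}

\begin{proof}
The construction above produces $Y^{r,\rho}$ as a measurable function of $\rho$
and the data of neuron $r$ (Appendix~\ref{app}). Applied to the data
$(\hat z^\zeta,Z,\bar Z)$, the same function gives $X^\rho$, by uniqueness for
\eqref{copy}. So the families $Y^{r,\cdot}$ are independent, and $Y^{r,\rho}$ has
the law of $X^\rho$.

Fix $\omega'$, $\varepsilon$ and $N$. Let $G(r)$ be the cell containing $r$, and
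put
\[
D_t:=\big\|\big(X^{r,N}-Y^{r,\rho}\big)_{r\in\cA_N,\ \rho\in G(r)}\big\|_t^2
<\infty .
\]
Since $\rho=r$ is allowed, $D_T$ dominates the left side of \eqref{rate}.

We spread each neuron $q$ over its cell. Let $\mu_q$ be $\cR$ conditioned on
$G(q)$, or the point mass at $q$ if $\cR(G(q))=0$. Summing over cells shows that
the signed measure
\[
\pi_\alpha:=\frac1{S_{N,\alpha}}\sum_{q\in\cA_N\cap\Gamma_\alpha}\mu_q
-\cR|_{\Gamma_\alpha}
\]
has total variation $d_{N,\alpha}$.

Fix $r\in\cA_N$, $\rho\in G(r)$ and $t>0$, and abbreviate
\begin{gather*}
A_q:=\Theta\big(t,r,q,X^{r,N}_{t^-},X^{q,N}_{[t]}\big),\qquad
V_q(\rho'):=\Theta\big(t,\rho,\rho',Y^{r,\rho}_{t^-},Y^{q,\rho'}_{[t]}\big),\\
\bar V(\rho'):=\E\,\Theta\big(t,\rho,\rho',x,X^{\rho'}_{[t]}\big)
\big|_{x=Y^{r,\rho}_{t^-}}.
\end{gather*}
By (H5), \eqref{norm} and \eqref{mom}, the second moments of $V_q(\rho')$ and
$\bar V(\rho')$ are at most $3\bar K_tM_t$. The coefficient of
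$\de Z^{r,\alpha}_t$ in $\de(X^{r,N}_t-Y^{r,\rho}_t)$ is
\[
v^\alpha_t=
\underbrace{\frac1{S_{N,\alpha}}\sum_q\int(A_q-V_q)\,\de\mu_q}_{J_1}
+\underbrace{\frac1{S_{N,\alpha}}\sum_q\int(V_q-\bar V)\,\de\mu_q}_{J_2}
+\underbrace{\int\bar V\,\de\pi_\alpha}_{J_3},
\]
with sums over $q\in\cA_N\cap\Gamma_\alpha$. We claim that
\[
\E|J_1|^2\le3\frac{n_{N,\alpha}^2}{S_{N,\alpha}^2}\bar L_t(D_t+\varepsilon M_t),
\qquad
\E|J_2|^2\le12\frac{n_{N,\alpha}}{S_{N,\alpha}^2}\bar K_tM_t,
\qquad
\E|J_3|^2\le3d_{N,\alpha}^2\bar K_tM_t .
\]
The first bound follows from (H4$'$) and Minkowski's inequality, because $\mu_q$
is carried by $G(q)$ and so both pairs $(r,\rho)$ and $(q,\rho')$ occur in $D_t$.
The third is Minkowski's inequality.

The second holds because the summands of $J_2$ are orthogonal in $L^2$. Indeed, of
two distinct indices $q,q'$, one differs from $r$, say $q$. Condition on the data
of all neurons other than $q$. The summand of index $q'$ is then fixed, and the
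summand of index $q$ has mean zero.

From $|v^\alpha_t|^2\le2|J_1|^2+4|J_2|^2+4|J_3|^2$ we get
\[
\E|v_t|^2\le6\kappa\bar L_t(D_t+\varepsilon M_t)
+48e_{N,\varepsilon}\bar K_tM_t .
\]
The processes $Y^{r,\rho}$ and $X^{r,N}$ have the same noise and initial path.
Apply Lemma~\ref{ito} with $\ell=\phi=0$ to their difference, using (H1$'$) with
$x=Y^{r,\rho}_{s^-}$, and take the supremum over $r$, $\rho$ and $\sigma\le t$:
\[
D_t\le\int_0^t(L_s+P+6\kappa\bar L_s)D_s\,\de s
+(6\kappa\varepsilon+48e_{N,\varepsilon})
\int_0^T(L_s+\bar L_s+\bar K_s)M_s\,\de s .
\]
With $\gamma:=L+P\bar L+K+P+3P\bar K$, the last integral is at most
\[
M_0\int_0^T\gamma_se^{\int_0^s\gamma}\,\de s\le M_0e^{\int_0^T\gamma}.
\]
Gronwall's lemma now gives \eqref{rate}. Finally, apply $\mathcal E$ to
\eqref{rate}, use (H6), and let first $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\appendix
\section{Measurability}\label{app}

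The facts collected here are standard, and are included so that the proofs above
can be checked in full.

\paragraph*{The integrands.}
The c\`agl\`ad paths form a separable space for $|\cdot|_\lambda$, since they embed
isometrically in $L^2(\lambda;\R^d)^2$. For $(x,y)$ in a countable dense set, the
functions $h$ and $\eta$ involve only a countably generated part of $\mathcal U$.
Their values thus lie in a separable closed subspace of $L^2(\nu;\R^d)$, and by
continuity so do the values at all $(x,y)$. Hence $a$ and $\Theta$ take values in
separable Hilbert spaces. Being continuous in $(x,y)$ and measurable in the other
variables, they are jointly measurable when the paths carry $|\cdot|_\lambda$. If
$X$ is c\`adl\`ag and adapted, then $|X_{[t]}-y|_\lambda$ is predictable for each
$y$, by Fubini's theorem. So all our integrands are predictable, and they are
jointly measurable in a parameter whenever the processes are.

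\paragraph*{Integrals with a parameter.}
The following argument is that of Stricker and Yor \cite{SY}. Let $u^p$ be an
integrand for the martingale part of the noise, jointly measurable in
$(p,t,\omega)$, predictable for each $p$, and with $\int_0^T|u^p_s|^2\de s<\infty$
a.s. Project it on the first $i$ vectors of an orthonormal basis. On each dyadic
interval of length $2^{-i}$, replace it by its average over the preceding interval
(by zero if that is undefined). These step processes converge to $u^p$ in
$L^2(\de t)$ a.s. Their integrals $I^{p,i}$ are jointly measurable finite sums, and
converge to the integral of $u^p$ uniformly in probability. Let $i_j(p)$ be the
least integer $\ge j$ such that
\[
\PP\Big\{\sup_{[0,T]}|I^{p,i}-I^{p,i'}|>2^{-j}\Big\}\le2^{-j}
\quad\text{for all }i,i'\ge i_j(p).
\]
It is measurable in $p$, and $I^{p,i_j(p)}$ converges a.s.\ uniformly for each $p$.
The limit, set to zero where uniform convergence fails, is a jointly measurable
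c\`adl\`ag version of the integral. The recipe depends only on the joint law of
integrand and noise.

\paragraph*{The construction.}
Section~\ref{secwp} uses countably many such integrals with $p=(r,\omega')$,
Lebesgue integrals, uniform limits, and hitting times that can be computed from
rational times. The sets where a construction or a limit fails are jointly
measurable with $\PP$-null sections, and on them we use the path $z_{t\wedge0}$.
So the solutions are jointly measurable. In \eqref{copy} the mean field $\Theta_X$
is a fixed deterministic function. The solution is then a measurable function of
$(\rho,\omega')$ and the data, and it is the same function for any data with the
same law. Lastly, by right continuity and Fatou's lemma, the supremum in
\eqref{rate} may be restricted to rational $t$ and $t=T$. It is therefore
measurable in $\omega'$.

\end{document}
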